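# Long-Run Restrictions in Nonlinear Economies

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines what long-run restrictions identify when the economy is nonlinear. The linear structural vector autoregression (SVAR) recovers a convex average of cumulative causal effects, but can have the wrong sign at finite horizons. No method based on autocovariances can repair this. The restriction nevertheless identifies the shock nonparametrically under monotonicity and invertibility, and long-run neutrality becomes testable. An instrumental variable regression with nonlinear terms estimates the causal response at the root-$T$ rate.

## 1 Introduction

Since Blanchard and Quah (1989) and Galí (1999), supply shocks have often been identified as the only shocks with a permanent effect on output or productivity $Y_t$. The researcher fits a VAR, takes as the shock the revision of the long-horizon forecast,

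$$M^L_t=\lim_{H\to\infty}(P_t-P_{t-1})(Y_{t+H}-Y_{t-1}),$$

and traces out its effects. Here $P_t$ is the linear projection on data up to date $t$. The economic argument does not mention linearity, but the procedure is justified in a linear model.

Kolesár and Plagborg-Møller (2025) ask which such procedures remain causal under unrestricted nonlinearity. Projections on observed shocks do, while identification through heteroskedasticity or non-Gaussianity does not. They leave open "identification via non-recursive short-run restrictions, long-run restrictions, or sign restrictions." This paper settles the long-run case in three steps.

First, I derive the estimand of the linear SVAR. Its errors sum to zero across horizons, so the cumulative response is causal, even without invertibility. At finite horizons the failure is complete. Given the autocovariances, the closed identified set is the same with and without the long-run restriction, and it is symmetric around zero.

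Second, I show that the restriction keeps its identifying power once the whole distribution of the data is used. If the permanent effect is increasing in the shock and can be inferred from the data, a local projection on the *nonlinear* forecast revision yields a convex average of causal effects. Under full invertibility the shock itself is identified, and the claim that demand shocks leave no permanent trace can be tested. The identification argument extends to non-recursive zero restrictions on impulse responses.

Third, I give an estimator that requires one instrumental variable (IV) regression and one local projection. Its bias is of second order in the approximation errors, and it is asymptotically normal at the parametric rate.

*Literature.* The closest work is Duffy and Mavroeidis (2024), who obtain long-run restrictions in additively time-separable nonlinear SVARs. Duffy and Mavroeidis (2026) study identification in endogenously nonlinear SVARs. The first of these papers allows nonlinear cointegration, which I do not. I allow shocks and histories to interact arbitrarily, and I characterize the misspecified linear estimand. Gouriéroux and Lee (2025) show that nonlinear impulse responses are unidentified without further restrictions.

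In linear models, Faust and Leeper (1997) stress the weakness of restrictions at a single frequency. Lippi and Reichlin (1994) study noninvertible representations, and Plagborg-Møller and Wolf (2022) derive spectral bounds without invertibility. I show that nonlinearity produces this kind of ambiguity even when the shock is a function of current data.

Several tools are borrowed. The trend-cycle decomposition is due to Gordin (1969) and Beveridge and Nelson (1981), with nonlinear applications in Clarida and Taylor (2003) and Hansen (2012). Regression slopes are read as averages of pairwise slopes following Yitzhaki (1996), and conditional on the pre-shock state following Winkler (2026). Conditional ranks are used as in Matzkin (2003). The estimator extends the IV regression of Shapiro and Watson (1988). It is a form of least-squares temporal difference learning (Bradtke and Barto, 1996), and product-form errors are familiar in that literature (Kallus and Uehara, 2022).

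*Outline.* Section 2 presents an example. Section 3 studies the linear SVAR, Section 4 nonparametric identification, and Section 5 estimation. The appendices contain the proofs.

## 2 Running Example and Preview of Main Results

**Example.** Output is a random walk plus a gap $c_t$, which opens when hours $Z_t$ are below normal:

$$\Delta Y_t=X_t+\Delta c_t,\qquad c_t=\min(Z_t,0),\qquad Z_t=\tfrac12c_{t-1}+\gamma X_t+U_t. \tag{1}$$

The supply shock $X_t$ and the demand shock $U_t$ are independent standard normal and i.i.d. over time, and $0<\gamma\le 1/40$. The researcher observes $(\Delta Y_t,Z_t)$.

Demand shocks have no permanent effect, and both shocks can be recovered from two periods of data. A unit supply shock raises hours by $\gamma$ on impact and never lowers them afterwards. Yet Section 3 shows that the linear SVAR, with infinitely many lags and observations, reports an impact response below $\gamma-1/40$. It concludes that supply shocks reduce hours.

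The reason is that a linear forecast cannot measure $c_t$ exactly. The measurement error enters the estimated shock and is correlated with hours. Adding $\min(Z_t,0)$ to the forecasting variables removes the problem.

## 3 The Causal Estimand of the Linear SVAR

### 3.1 Econometric Framework

The shocks $\varepsilon_t=(X_t,U_t)$ are i.i.d. The scalar $X_t$ is independent of $U_t$, which may have any dimension. Write $\varepsilon^t=(\varepsilon_t,\varepsilon_{t-1},\dots)$, let $\mathcal F_t$ be its $\sigma$-field, and put $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$.

An *outcome* $Z_t$ is any square-integrable, time-invariant function of $\varepsilon^t$. The observed vector $W_t$ consists of $n\ge2$ outcomes. Its first entry is $\Delta Y_t$, with mean $\mu$. Let $\mathcal W_t=\sigma(W_s:s\le t)$, and let $\mathcal L_t$ be the closed linear span of a constant and the entries of $W_s$, $s\le t$. The projection on $\mathcal L_t$ is $P_t$.

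**Assumption T.** The series $V_t=\sum_{j\ge1}\mathbb E_t[\Delta Y_{t+j}-\mu]$ converges in $L^2$, and

$$M_t\equiv\lim_{H\to\infty}(\mathbb E_t-\mathbb E_{t-1})(Y_{t+H}-Y_{t-1})=\Delta Y_t-\mu+V_t-V_{t-1} \tag{2}$$

has variance $\sigma^2>0$.

Thus $M_t$ is the expected permanent effect of the date-$t$ shocks, and $\mathbb E_{t-1}M_t=0$.

**Assumption LR.** $M_t=m(X_t,\varepsilon^{t-1})$, where $m$ is strictly increasing in its first argument.

Excluding $U_t$ is the long-run restriction. Monotonicity replaces the usual sign normalization. The size of the permanent effect may depend on the history in any way.

Let $\Psi_h(x,\varepsilon^{t-1})$ be the mean of $Z_{t+h}$ when $X_t$ is set to $x$, the history is held fixed, and $U_t$ and future shocks are averaged out. The target is

$$\beta_h=\mathbb E[Z_{t+h}M_t]/\sigma^2 .$$

To interpret it, let $X_t'$ be an independent copy of $X_t$. Let $D\Psi_h$ and $Dm$ be the changes in $\Psi_h$ and $m$ when $X'_t$ is replaced by $X_t$. Conditional on $\varepsilon^{t-1}$, a covariance is half the expected product of such differences. Since $\mathbb E_{t-1}M_t=0$,

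$$\beta_h=\mathbb E\!\left[\omega\,\frac{D\Psi_h}{Dm}\right],\qquad \omega=\frac{(Dm)^2}{2\sigma^2}\ge0,\qquad \mathbb E\,\omega=1, \tag{3}$$

where the integrand is zero if $X_t=X_t'$. So $\beta_h$ is a convex average of causal effects per unit of permanent change in $Y$. The weights are the same for all outcomes and horizons. If the effect of $X_t$ always has one sign, $\beta_h$ shares it.

### 3.2 Understanding the Bias

The linear SVAR with infinitely many lags has the estimand $\beta_h^L=\mathbb E[Z_{t+h}M^L_t]/\mathbb E[(M^L_t)^2]$. Define the error of the linear long-horizon forecast and its covariances with the outcome:

$$G_t=V_t-P_tV_t,\qquad g_h=\mathbb E[Z_{t+h}G_t].$$

**Proposition 1.** *Let Assumptions T and LR hold.*

1. *For every outcome and every $h\ge0$, $\ \beta^L_h=\beta_h+(g_{h+1}-g_h)/\sigma^2$.*
2. *If $Z_t$ is an entry of $W_t$, then $\sum_{h=0}^H(\beta_h^L-\beta_h)\to0$ as $H\to\infty$.*
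3. *The equality $\beta^L_h=\beta_h$ holds for all outcomes and horizons if and only if $G_t=0$, which holds if and only if $M_t\in\mathcal L_t$.*

The proof is in Appendix A.

Part 2 needs no invertibility. If hours enter the VAR in differences, their estimated long-run response has the causal meaning in (3), whenever that response exists. Part 3 says that the whole path is right for every outcome only when the best long-horizon forecast is linear.

**Example (continued).** Here $M_t=X_t$ and $G_t=-(c_t-P_tc_t)$. Hence $g_0=0$ and $g_1=-\frac12\mathbb E G_t^2$, so

$$\beta_0^L=\gamma-\tfrac12\mathbb EG_t^2 .$$

Appendix A shows that $\mathbb EG_t^2>1/20$, which gives the sign reversal.

### 3.3 What Autocovariances Identify

Could another linear method do better? Fix the mean and autocovariances of a stable VAR with nonsingular innovation covariance. Write its moving average representation as $W_t-\mathbb EW_t=C(L)u_t$, where $u_t$ is white noise with identity covariance.

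Let $\Theta_H$ be the set of responses $(\theta_0,\dots,\theta_H)$, with $\theta_h=\mathbb E[W_{t+h}M_t]/\sigma$, over all economies that have these moments and satisfy T and LR.

Let $\mathcal S_H$ collect the first $H+1$ Taylor coefficients of $C(z)\phi(z)$. Here $\phi$ ranges over analytic functions with real coefficients that map the open unit disc into the closed unit ball of $\mathbb C^n$.

**Proposition 2.** *Fix $H<\infty$.*

1. *In any economy with these moments, the covariances of $W_t,\dots,W_{t+H}$ with a unit-variance outcome $N_t$ satisfying $\mathbb E_{t-1}N_t=0$ lie in $\mathcal S_H$.*
2. *The closure of $\Theta_H$ is $\mathcal S_H$. This remains true if one also requires that $X_t$ is a function of $W_t$, that $M_t=\sigma X_t$, and that $\Psi_h$ is linear in $x$ with a constant slope.*

The proof is in Appendix B.

Part 1 restricts the shock only to be unpredictable. Part 2 therefore says that the long-run restriction adds nothing to autocovariances at finite horizons. The set $\mathcal S_H$ contains the SVAR's supply response, its negative, its demand responses, and zero. The failure is not a matter of weighting, since the true effects can be constant.

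## 4 Nonparametric Identification

### 4.1 The Permanent Shock

**Assumption INV.** $M_t$ is $\mathcal W_t$-measurable.

Only the permanent effect has to be recoverable, and it may be a nonlinear function of the data. There may be more shocks than variables. I call the stronger condition $\mathcal W_t=\mathcal F_t$ *full invertibility*.

**Proposition 3.** *Let Assumptions T and LR hold, and put $V^o_t=\sum_{j\ge1}\mathbb E[\Delta Y_{t+j}-\mu\mid\mathcal W_t]$.*

1. *INV holds if and only if $V_t=V_t^o$. In that case $M_t=\Delta Y_t-\mu+\Delta V^o_t$, and $\beta_h$ is identified for every observed outcome.*
2. *Under full invertibility, and if $X_t$ has a continuous distribution function $F_X$,*
$$R_t\equiv F_X(X_t)=F_{M_t\mid\mathcal W_{t-1}}(M_t). \tag{4}$$
*The shock and the functions $\Psi_h$ are then identified up to an increasing relabeling of $x$.*

The proof is in Appendix C.

Long-run restrictions thus differ from identification through non-Gaussianity, whose nonparametric analog is vacuous (Kolesár and Plagborg-Møller, 2025). Responses by sign, size and state are all identified.

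### 4.2 Testing Neutrality

LR says that $U_t$ has no permanent effect *on average*. Many theories say more: had $U_t$ been different, output would have returned to the same path. Let primes denote the path obtained by replacing $U_t$ with an independent copy. Call $U_t$ *pathwise neutral* if $Y_{t+H}-Y'_{t+H}\to0$ in $L^2$. The two notions coincide in linear models.

**Proposition 4.** *Under Assumption T,*

$$\lim_{H\to\infty}\mathbb E(Y_{t+H}-Y'_{t+H})^2=\sum_{j\ge0}\mathbb E(M_{t+j}-M'_{t+j})^2 .$$

*Pathwise neutrality holds if and only if $M_t$ is a function of $(X_t,X_{t-1},\dots)$. Under the conditions of Proposition 3(2), it therefore holds if and only if $M_t$ is a function of $(R_t,R_{t-1},\dots)$.*

The proof is in Appendix C.

The last condition involves only the distribution of the data, and it can fail. For example, it fails if demand-driven recessions raise the volatility of subsequent permanent innovations. In an exactly identified linear SVAR, neutrality has no testable implication.

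### 4.3 Other Zero Restrictions

In linear SVARs, exact identification by zero restrictions requires that, after reordering, shock $j$ carries $n-j$ of them (Rubio-Ramírez, Waggoner and Zha, 2010). For restrictions on impulse responses, such schemes also work nonparametrically.

In this subsection, $\varepsilon_t$ has $n$ independent components with continuous distribution functions $F_j$. A *revision* is a variable $(\mathbb E_t-\mathbb E_{t-1})W_{i,t+h}$, or an $L^2$-convergent sum of these over $h$. A zero restriction states that some revision does not depend on some shock.

**Proposition 5.** *Assume full invertibility. For each $j$, let $A_{jt}$ be a known vector of $n-j$ revisions and $B_{jt}$ a known revision. Suppose that, for fixed $\varepsilon^{t-1}$ and $\varepsilon_{1t},\dots,\varepsilon_{j-1,t}$:*

- *$A_{jt}$ does not depend on $\varepsilon_{jt}$ and is one-to-one in $(\varepsilon_{j+1,t},\dots,\varepsilon_{nt})$;*
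- *$B_{jt}$ is strictly increasing in $\varepsilon_{jt}$, with the other shocks held fixed.*

*Then the ranks $R_{jt}=F_j(\varepsilon_{jt})$ are identified recursively by*

$$R_{jt}=F_{B_{jt}\mid\mathcal W_{t-1},R_{1t},\dots,R_{j-1,t},A_{jt}}(B_{jt}).$$

The proof is in Appendix C.

The one-to-one condition replaces the linear rank condition. The vectors $A_{jt}$ need not be nested and may mix horizons, so non-recursive schemes are covered. In the example, ordering demand first with $A_{1t}=M_t$ and $B_{1t}=Z_t-\mathbb E_{t-1}Z_t$ identifies the demand shock.

## 5 Estimation

Identification alone does not deliver an estimator. The economies constructed in Appendix B satisfy INV and can be made arbitrarily close in distribution to a Gaussian VAR, so some regularity is needed.

**Assumption MK.** A state $S_t$, consisting of $W_t$ and finitely many lags, is Markov with respect to $\mathcal F_t$. For some $k$, the maximal correlation $\rho_k$ between $S_t$ and $S_{t+k}$ is below one. The outcome $Z_t$ is a function of $S_t$.

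Under MK, $V_t=V(S_t)$ for a square-integrable function $V$, so INV holds. Choose a dictionary $b(s)=(1,\tilde b(s)')'$ of $K$ linearly independent functions in $L^2$, and let $\mathcal B_K$ be its span. The estimator has two steps.

1. Regress $\Delta Y_t$ on a constant and $\Delta\tilde b(S_t)$, using $b(S_{t-1})$ as instruments. Call the residual $\hat M_t$.
2. Compute $\hat\beta_h=\sum_tZ_{t+h}\hat M_t\big/\sum_t\hat M_t^2$.

Let $M^K_t$ and $\beta_h^K$ be the population analogs. With $\tilde b(s)=s$, the residual is the usual finite-lag SVAR shock. In the example, any dictionary containing $\min(Z_t,0)$ and satisfying the IV rank condition gives $M_t^K=X_t$.

The error depends on $V$ and on one further function. Put $\zeta_t=Z_{t+h}-2\beta_hM_t$. Appendix D shows that a unique $\kappa\in L^2$ satisfies

$$\mathbb E\big[(\zeta_t-\kappa(S_{t-1}))\,(c+\Delta v(S_t))\big]=0\quad\text{for all constants }c\text{ and all }v\in L^2. \tag{5}$$

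The estimator does not compute $\kappa$. Let $d_p(v)$ be the $L^p$ distance from $v$ to $\mathcal B_K$.

**Proposition 6.** *Let Assumptions T, LR and MK hold.*

1. *For every dictionary, $M^K_t$ is well defined and $\|M^K_t-M_t\|_2\le2d_2(V)$. Whenever $M^K_t\neq0$,*
$$|\beta_h^K-\beta_h|\le\frac{2d_2(V)\,d_2(\kappa)+4|\beta_h|\,d_2(V)^2}{\mathbb E[(M_t^K)^2]}.$$
2. *Suppose $W_t$ and $Z_t$ have finite fourth moments, and the orthonormalized dictionary satisfies $\sup_s|b(s)|^2=O(K)$. Put $d=\max\{d_4(V),d_4(\kappa)\}$. If $K^2/T\to0$ and $\sqrt T\,d^2\to0$, then*
$$\sqrt T(\hat\beta_h-\beta_h)\Rightarrow N(0,\Omega/\sigma^4),$$
*where $\Omega$ is the long-run variance of $\psi_t=(\zeta_t-\kappa(S_{t-1}))M_t+\beta_hM_t^2$.*

The proof is in Appendix D.

Part 1 qualifies the negative results. If both $V$ and $\kappa$ are nearly linear, the bias of the usual SVAR shock is of second order. For part 2, suppose $d=O(K^{-\alpha})$, as holds for splines with $\alpha$ equal to smoothness divided by dimension. A suitable $K$ then exists whenever $\alpha>1/2$.

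## 6 Conclusion

Long-run restrictions remain valid identifying assumptions in nonlinear economies, but the linear SVAR implements them correctly in general only for cumulative responses. At finite horizons, a causal interpretation requires nonlinear long-horizon forecasts, and these can be added to a standard IV regression.

The results concern identification and pointwise asymptotics. I have not studied finite-sample performance, standard error estimation, or a formal test based on Proposition 4. Zero restrictions on structural coefficients, as opposed to impulse responses, are also not covered.

# Appendices

## A Proof of Proposition 1

Two facts are used repeatedly. First, an outcome can be approximated in $L^2$ by functions of finitely many recent shocks. Hence $\operatorname{Cov}(Z_{t+h},\tilde Z_t)\to0$ as $h\to\infty$ for any two outcomes. The second fact is the following.

**Lemma 1.** *Let Assumption T hold. Let $\mathcal K_t$ be either $\mathcal L_t$ or $L^2(\mathcal W_t)$, with projection $\Pi_t$. Put $G_t=V_t-\Pi_tV_t$ and $M^\Pi_t=\lim_H(\Pi_t-\Pi_{t-1})(Y_{t+H}-Y_{t-1})$. Then*

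$$M_t^\Pi=M_t-G_t+G_{t-1},\qquad \mathbb E(M^\Pi_t)^2=\sigma^2,$$

*and $M_t\in\mathcal K_t$ if and only if $G_t=0$.*

*Proof.* Since $\mathcal K_t\subset L^2(\mathcal F_t)$, we have $\Pi_t\mathbb E_t=\Pi_t$. Thus $\sum_{j\ge1}\Pi_t(\Delta Y_{t+j}-\mu)=\Pi_tV_t$, and

$$M^\Pi_t=\Delta Y_t-\mu+\Pi_tV_t-\Pi_{t-1}V_{t-1}.$$

Comparing with (2) gives $M^\Pi_t+G_t=M_t+G_{t-1}$. The two terms on the left are orthogonal because $M_t^\Pi\in\mathcal K_t$. The two on the right are orthogonal because $\mathbb E_{t-1}M_t=0$. Stationarity of $G_t$ gives equal variances.

If $G_t=0$, then $M_t=M_t^\Pi\in\mathcal K_t$. Conversely, suppose $M_t\in\mathcal K_t$. Then $G_t-G_{t-1}\in\mathcal K_t$ is orthogonal to $G_t$, so $\mathbb E(G_t-G_{t-1})^2=0$. Hence $\mathbb EG_t^2=\mathbb E[G_{t+h}G_t]$ for all $h$. The right side tends to zero because $\mathbb EG_t=0$. ∎

*Proof of Proposition 1.* Apply Lemma 1 with $\mathcal K_t=\mathcal L_t$. Part 1 follows from $\mathbb E[Z_{t+h}G_{t-1}]=g_{h+1}$.

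The sum in part 2 equals $(g_{H+1}-g_0)/\sigma^2$. Here $g_0=0$ because $Z_t\in\mathcal L_t$, and $g_{H+1}\to0$.

For part 3, $G_t=0$ is sufficient by part 1. For necessity, take $Z_t=G_t$. Equality at all horizons makes $g_h$ constant, so $\mathbb EG_t^2=g_0=\lim_h g_h=0$. The last equivalence is in Lemma 1. ∎

*The bound in the example.* The recursion for $Z_t$ is a contraction, so it has a stationary solution, and $V_t=\mathbb Ec_t-c_t$. Put

$$\nu^2=1+\gamma^2,\qquad a=c_{t-1}/2,\qquad \xi=(\gamma X_t+U_t)/\nu,\qquad \chi=(X_t-\gamma U_t)/\nu .$$

Given $\mathcal F_{t-1}$, the variables $\xi$ and $\chi$ are independent standard normal, and $Z_t=a+\nu\xi$. For some constants $\alpha$ and $\alpha'$,

$$c_t-P_tc_t=(1-\alpha)c_t-\alpha\chi/\nu-\alpha'\xi+(\text{an }\mathcal F_{t-1}\text{-measurable term}).$$

Gaussian integration by parts gives

$$\left(\mathbb E_{t-1}\!\left[c_t\,\frac{\xi^2-1}{\sqrt2}\right]\right)^2=\frac{\nu^2e^{-a^2/\nu^2}}{4\pi}.$$

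From $\mathbb Ea^2\le\mathbb EZ_t^2/4=(\mathbb Ea^2+\nu^2)/4$ we get $\mathbb Ea^2\le\nu^2/3$. By Jensen's inequality, the last display has expectation at least $e^{-1/3}/(4\pi)>0.057$. Bessel's inequality for the orthonormal pair $(\xi^2-1)/\sqrt2$ and $\chi$ now yields

$$\mathbb EG_t^2\ge0.057(1-\alpha)^2+\frac{\alpha^2}{\nu^2}\ge\frac{0.057}{1+0.057\nu^2}>\frac1{20}.$$

## B Proof of Proposition 2

The matrix functions $C$ and $C^{-1}$ are rational and have no poles in the closed unit disc. Let $e_i$ be the $i$th unit vector. By Lemma 1, $\sigma^2=|C(1)'e_1|^2$, so $q=C(1)'e_1/\sigma$ is a unit vector determined by the autocovariances.

*Part 1.* Put $\phi_j=\mathbb E[u_{t+j}N_t]$. This vanishes for $j<0$ and is square summable by Bessel's inequality. The covariances $\mathbb E[W_{t+h}N_t]$ are the coefficients of $C(z)\phi(z)$.

Both $u_t$ and $N_t$ are orthonormal white noise. For finitely supported sequences of scalars $a_k$ and vectors $b_j$, Cauchy–Schwarz gives

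$$\Big|\sum_{j,k}a_kb_j'\phi_{j-k}\Big|=\Big|\mathbb E\Big[\sum_jb_j'u_j\sum_ka_kN_k\Big]\Big|\le\|a\|_{\ell^2}\|b\|_{\ell^2}.$$

Convolution with $\phi$ is therefore a contraction, so $|\phi|\le1$ almost everywhere on the unit circle. The Poisson formula extends the bound to the disc.

*Part 2.* The set $\mathcal S_H$ is closed by Montel's theorem and contains $\Theta_H$ by part 1. Taking Fejér means and shrinking them, it suffices to approximate the coefficients of $C\phi$ when $\phi$ is a polynomial with $\bar\phi=\max_{|z|=1}|\phi(z)|<1$.

**Step 1: impose the restriction at frequency zero.** For $0<r<1$, put

$$a(z)=\frac{\sqrt r\,(1-z)}{1-rz},\qquad p(z)=\frac{1-r}{1-rz},\qquad \phi_r=a^2\phi+p^2q .$$

On the circle, $|a|^2+|p|^2=1$. Hence, for some $c>0$ depending on $r$,

$$1-|\phi_r|^2\ge1-|\phi_r|\ge(1-\bar\phi)|a|^2\ge c\,|1-z|^2 . \tag{6}$$

Also $\phi_r(1)=q$. As $r\to1$, $\phi_r\to\phi$ locally uniformly in the open disc, so each Taylor coefficient converges. It remains to realize $\theta=C\phi_r$ for fixed $r$. Note that $e_1'\theta(1)=\sigma$.

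**Step 2: factor the remaining spectrum.** On the circle, let

$$Q=CC^*-\theta\theta^*=C(I-\phi_r\phi_r^*)C^* .$$

This matrix is positive definite for $z\ne1$. With $v=C^{-1}e_2$,

$$e_2'Q^{-1}e_2=|v|^2+\frac{|\phi_r^*v|^2}{1-|\phi_r|^2}.$$

At $z=1$ we have $\phi_r^*v=e_1'e_2/\sigma=0$, so $|\phi_r^*v|=O(|1-z|)$. By (6), the last display is bounded. For all small $\delta>0$, the matrix $Q-(\delta^2/4)e_2e_2'$ is therefore positive semidefinite on the whole circle.

The matrix Fejér–Riesz theorem states that a trigonometric matrix polynomial with real coefficients that is positive semidefinite on the circle equals $BB^*$ for a real matrix polynomial $B$ (see Rozanov, 1967, Chapter I). After clearing denominators, it gives

$$Q-(\delta^2/4)e_2e_2'=BB^*,$$

with $B$ real, rational, and without poles in the closed disc. At $z=1$ the $(1,1)$ entry of the left side is $\sigma^2-\sigma^2=0$. Hence $e_1'B(1)=0$.

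**Step 3: construct the economy.** Let $X_t\sim N(0,1)$, and let $U_t$ consist of $\eta_t\sim N(0,I_n)$ and an independent uniform variable. Put

$$W^*_t=\mathbb EW_t+\theta(L)X_t+B(L)\eta_t .$$

Obtain $W_t$ by randomly rounding the second entry of $W_t^*$ to the lattice $\delta(\mathbb Z+\Phi(X_t))$, where $\Phi$ is the normal distribution function. The rule is that of triangular dither (Wannamaker et al., 2000). Suppose $W^*_{2t}=\ell+\delta y$, with $\ell$ in the lattice and $-\frac12\le y<\frac12$. Use the uniform variable to select $\ell-\delta$, $\ell$ or $\ell+\delta$ with probabilities

$$\tfrac12(\tfrac12-y)^2,\qquad\tfrac34-y^2,\qquad\tfrac12(\tfrac12+y)^2 .$$

For every $y$, the rounding error has mean zero and variance $\delta^2/4$. It is therefore white noise with conditional mean zero given all the Gaussian shocks. The autocovariance generating function of $W_t$ is

$$\theta\theta^*+BB^*+(\delta^2/4)e_2e_2'=CC^*,$$

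as required.

Rounding does not affect $\Delta Y_t$, so Assumption T holds and

$$M_t=e_1'\theta(1)X_t+e_1'B(1)\eta_t=\sigma X_t .$$

The shock is recoverable because $\Phi(X_t)$ is the fractional part of $W_{2t}/\delta$. Current and future rounding errors have conditional mean zero, so the mean of $W_{t+h}$ given $X_t=x$ and the history is linear in $x$ with slope $\theta_h$. ∎

## C Proofs of Propositions 3–5

*Proof of Proposition 3.* Part 1 is Lemma 1 with $\mathcal K_t=L^2(\mathcal W_t)$, since then $\Pi_tV_t=V^o_t$.

For part 2, conditioning on $\mathcal W_{t-1}$ fixes $\varepsilon^{t-1}$, which is independent of $X_t$. By strict monotonicity, the conditional distribution function of $M_t$, evaluated at $m(x,\varepsilon^{t-1})$, equals $F_X(x)$. This is (4). Continuity of $F_X$ makes $X_t$ almost surely a function of $R_t$. Hence

$$\Psi_h(X_t,\varepsilon^{t-1})=\mathbb E[Z_{t+h}\mid R_t,\mathcal W_{t-1}]. \qquad ∎$$

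*Proof of Proposition 4.* Summing (2) along both paths gives

$$Y_{t+H}-Y'_{t+H}=\sum_{j=0}^H(M_{t+j}-M'_{t+j})-(V_{t+H}-V'_{t+H}).$$

The last term tends to zero in $L^2$, because $V_{t+H}$ can be approximated by a function of finitely many recent shocks. For $j\ge1$, the $j$th summand has mean zero given $\mathcal F_{t+j-1}$ and the copy of $U_t$. The summands are thus orthogonal, which proves the formula.

If $M_t$ depends only on the $X$'s, all summands vanish. Conversely, suppose they all vanish. By stationarity, $M_t$ is almost surely unchanged when any single $U_s$ is resampled. It is then unchanged when finitely many are resampled and, by $L^2$ approximation, when all are. Its conditional variance given $(X_t,X_{t-1},\dots)$ is therefore zero. Under Proposition 3(2), the $X$'s and the $R$'s generate the same $\sigma$-field. ∎

*Proof of Proposition 5.* Under full invertibility, every revision is determined by the data and their distribution. Suppose $R_{1t},\dots,R_{j-1,t}$ have been identified. They determine $\varepsilon_{1t},\dots,\varepsilon_{j-1,t}$ almost surely.

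Given these shocks and the past, $A_{jt}$ is a one-to-one Borel function of the shocks with index above $j$. Such a function has a Borel inverse on its range. The conditioning variables therefore generate the same $\sigma$-field as $\varepsilon^{t-1}$ together with all date-$t$ shocks other than $\varepsilon_{jt}$. That $\sigma$-field is independent of $\varepsilon_{jt}$, and given it, $B_{jt}$ is strictly increasing in $\varepsilon_{jt}$. The conditional rank of $B_{jt}$ is thus $F_j(\varepsilon_{jt})$. ∎

## D Proof of Proposition 6

**Preliminaries.** For mean-zero $v,w\in L^2$, define

$$\Gamma(v,w)=-\mathbb E[w(S_{t-1})\Delta v(S_t)].$$

By stationarity, $\Gamma(v,v)=\frac12\|\Delta v\|_2^2$. Moreover,

$$2(1-\rho_k)\|v\|_2^2\le\|v(S_{t+k})-v(S_t)\|_2^2\le k^2\|\Delta v\|_2^2 .$$

So $\Gamma(v,v)\ge\lambda\|v\|_2^2$ with $\lambda=(1-\rho_k)/k^2$.

Condition (5) requires $\mathbb E\kappa=\mathbb E\zeta_t$ and $\Gamma(v,\kappa-\mathbb E\kappa)=-\mathbb E[\zeta_t\Delta v(S_t)]$ for all mean-zero $v$. The Lax–Milgram theorem gives a unique solution.

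Orthonormalize the dictionary, keeping the constant first. This does not change the estimator. Put $b_{t-1}=b(S_{t-1})$ and $r_t=(1,-\Delta\tilde b(S_t)')'$. The matrix $A=\mathbb E[b_{t-1}r_t']$ is block diagonal, with blocks $1$ and the matrix of $\Gamma$. Hence it is invertible and $\|A^{-1}\|\le1/\lambda$. Also $\|\mathbb E[r_tr_t']\|\le4$.

**Part 1.** We have $M^K_t=\Delta Y_t-\mu+\Delta V^K(S_t)$ for a mean-zero $V^K\in\mathcal B_K$. Both $M_t^K$ and $M_t$ are orthogonal to $w(S_{t-1})$ for all $w\in\mathcal B_K$. Put $D_t=M_t^K-M_t$, and let $v$ be the projection of $V$ on $\mathcal B_K$. As in Céa's lemma,

$$\tfrac12\|D_t\|_2^2=\Gamma(V-V^K,V-V^K)=\Gamma(V-V^K,V-v)\le\|D_t\|_2\,d_2(V).$$

This proves the first bound.

For any square-integrable $\tilde M_t$, direct expansion gives

$$Z_{t+h}\tilde M_t-\beta_h\tilde M_t^2=\zeta_t\tilde M_t+\beta_hM_t^2-\beta_h(\tilde M_t-M_t)^2. \tag{7}$$

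Take $\tilde M_t=M^K_t$ and use $\mathbb E[\zeta_tM_t]=-\beta_h\sigma^2$. Then

$$(\beta_h^K-\beta_h)\,\mathbb E(M^K_t)^2=\mathbb E[\zeta_tD_t]-\beta_h\|D_t\|_2^2 .$$

By (5), $\mathbb E[\zeta_tD_t]=\mathbb E[(\kappa-w)(S_{t-1})D_t]$ for every $w\in\mathcal B_K$. Cauchy–Schwarz completes the proof.

**Part 2.** Write $\mathbb E_T$ for the sample mean. Maximal correlations of a Markov chain are submultiplicative, so they decay geometrically under MK. For every square-integrable function $f_t$ of $(S_{t-1},\dots,S_{t+h})$, it follows that

$$\operatorname{Var}(\mathbb E_Tf_t)\le c\,\mathbb Ef_t^2/T, \tag{8}$$

with $c$ independent of $f$.

Choose $v,w\in\mathcal B_K$ with $\|V-v\|_4+\|\kappa-w\|_4=O(d)$. Put $M^v_t=\Delta Y_t-\mu+\Delta v(S_t)$ and $w_{t-1}=w(S_{t-1})$. Then

$$\hat M_t=M_t^v-r_t'\hat a,\qquad \hat a=(\mathbb E_T[b_{t-1}r_t'])^{-1}\mathbb E_T[b_{t-1}M^v_t].$$

By (8), the sample means of $b_{t-1}r_t'$ and $r_tr_t'$ differ from their expectations by $O_p(K/\sqrt T)=o_p(1)$ in Frobenius norm. The vector $\mathbb E[b_{t-1}M^v_t]=\mathbb E[b_{t-1}(M_t^v-M_t)]$ has norm $O(d)$ by Bessel's inequality. Its sampling error is $O_p(\sqrt{K/T})$ by (8). Therefore

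$$|\hat a|=O_p\big(d+\sqrt{K/T}\big)=o_p(T^{-1/4}),\qquad \mathbb E_T(\hat M_t-M_t)^2=o_p(T^{-1/2}). \tag{9}$$

The IV normal equations give $\mathbb E_T[w_{t-1}\hat M_t]=0$, so

$$\mathbb E_T[\zeta_t\hat M_t]=\mathbb E_T[(\zeta_t-w_{t-1})M^v_t]-\mathbb E_T[(\zeta_t-w_{t-1})r_t']\,\hat a .$$

By (5), $\mathbb E[(\zeta_t-w_{t-1})r_t]=\mathbb E[(\kappa-w)(S_{t-1})r_t]$, which has norm $O(d)$. Its sampling error is $O_p(\sqrt{K/T})$. By (9), the second term above is $o_p(T^{-1/2})$.

For the first term, write $\kappa_{t-1}=\kappa(S_{t-1})$ and expand:

$$\begin{aligned}(\zeta_t-w_{t-1})M^v_t-(\zeta_t-\kappa_{t-1})M_t={}&(\zeta_t-\kappa_{t-1})(M^v_t-M_t)+(\kappa_{t-1}-w_{t-1})M_t\\&+(\kappa_{t-1}-w_{t-1})(M^v_t-M_t).\end{aligned}$$

The first two products have mean zero, by (5) and by $\mathbb E_{t-1}M_t=0$. Their $L^2$ norms are $O(d)$ by Hölder's inequality, so their sample means are $o_p(T^{-1/2})$ by (8). The third product has $L^1$ norm $O(d^2)=o(T^{-1/2})$.

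Now apply (7) with $\tilde M_t=\hat M_t$ and use (9):

$$(\hat\beta_h-\beta_h)\,\mathbb E_T\hat M_t^2=\mathbb E_T\psi_t+o_p(T^{-1/2}),\qquad \mathbb E_T\hat M_t^2\to_p\sigma^2 .$$

The sequence $\psi_t$ is stationary, ergodic and square integrable, with mean zero. It is adapted after a shift by $h$ periods, and $\|\mathbb E_{t-j}\psi_t\|_2$ decays geometrically in $j$. Gordin's (1969) theorem states that, for such a sequence, summability of these norms implies that $\sqrt T\,\mathbb E_T\psi_t$ is asymptotically centered normal with variance equal to the long-run variance. This proves the claim. ∎
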